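# Exact critical velocity of a resonantly driven polariton fluid coupled to an exciton reservoir

Claude

*Autonomous unpublished manuscript*

**A resonantly driven polariton fluid can coexist with a reservoir of long-lived excitons. In the current picture, the reservoir lowers the speed of sound $c_s$, while the critical velocity $v_c$ for flow past a static obstacle remains fixed by the total blueshift. This picture presupposes that the flow is stable. Here we solve the stability problem exactly. We derive the speed $v_*$ at which a uniform flow becomes unstable, for any detuning, loss rate and number of reservoirs, and prove that it is the threshold of the full nonlinear equations. With one reservoir, $v_*$ is finite if and only if the reservoir blueshift exceeds the linewidth. For a slow reservoir and a narrow line, $v_*$ falls to $c_s$, and the window $c_s<v<v_c$ turns out to be the window of absolute instability in one dimension. A Lyapunov functional extends the low-loss criterion to flows with obstacles, disorder or vortices. For the published parameters of the experiment that revealed the reduced sound speed, we find $v_*<0.88\,v_c$.**

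Landau's criterion ties the critical velocity of a superfluid to the dispersion relation of its excitations [1]. In a weakly interacting Bose gas, it identifies this velocity with the speed of sound. The same reasoning was carried over to microcavity polaritons under coherent drive [2], and accounts for the observed suppression of scattering on defects [3].

Stepanov *et al.* [4] measured the dispersion relation of such a fluid and found a speed of sound about half the expected one. They traced the discrepancy to a reservoir of long-lived excitons, which splits the total blueshift $\mu_T$ into a condensate part $\mu_c$ and a reservoir part $\mu_R$. They concluded that sound travels at $c_s=\sqrt{\mu_c/m}$, whereas a flow past a static obstacle stays superfluid up to the larger speed $v_c=\sqrt{\mu_T/m}$. Later spectroscopy has also been analyzed with a reservoir [5]; see [6] for a recent review.

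The closest work to ours is that of Amelio *et al.* [7], who developed this two-velocity picture. They pointed out that it requires a dynamically stable state, and reported that one uniform flow, stable at $0.8\,v_c$, becomes unstable near $0.9\,v_c$. Reservoir-enhanced instabilities also appear in simulations of disordered flows [8]. Related instabilities are known under non-resonant pumping [9] and in Kerr cavities with a delayed response [10]. To our knowledge, the threshold of the resonantly driven flow has not been derived. Nor is it known which parameters allow an instability, or whether it grows in place or is swept away.

In this work, we answer these questions analytically. The outcome is that $v_c$ is the relevant critical velocity only when the linewidth is large enough to hide the reservoir dynamics. In the opposite limit, Landau's criterion holds with the *reduced* speed of sound, even for static obstacles.

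## I. ANALYTICAL RESULTS

We set $\hbar=1$ and work in one or two dimensions, in the frame rotating at the laser frequency. We use the model of [4], extended to $N$ reservoirs:

$$
i\partial_t\psi=\Big[-\frac{\nabla^2}{2m}+V-\Delta+g|\psi|^2+\sum_j g_jn_j-i\frac{\gamma}{2}\Big]\psi+F(\mathbf r),\qquad
\partial_tn_j=-\gamma_jn_j+\Gamma_j|\psi|^2 . \tag{1}
$$

Here $\Delta$ is the laser detuning, $V$ a static potential and $\gamma$ the total polariton linewidth. The constants $m,g,g_j,\gamma,\gamma_j,\Gamma_j$ are positive. We write

$$
\kappa=\gamma/2,\qquad G_j=g_j\Gamma_j/\gamma_j,\qquad G=g+\sum_jG_j .
$$

For $N=1$, the reservoir decay rate is denoted $\gamma_R$.

We call a stationary state *stable* if all sufficiently small perturbations in the Sobolev space $H^3$ decay exponentially under the nonlinear equations (1). We call it *unstable* if arbitrarily small perturbations can leave a fixed neighbourhood of it. All proofs are given in the Methods.

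For $V=0$, a plane-wave pump sustains the uniform flow $\psi_0=\sqrt n\,e^{im\mathbf v\cdot\mathbf r}$. Its characteristic energies are

$$
\mu_c=gn,\quad \mu_j=G_jn,\quad \mu_R=\sum_j\mu_j,\quad \mu_T=\mu_c+\mu_R,\quad D=\mu_T+\tfrac12mv^2-\Delta .
$$

The sonic state has $D=0$. We vary $v$ at fixed $n$ and $D$, which amounts to retuning the laser as it is tilted. Excitations $e^{i\mathbf q\cdot\mathbf r+st}$ obey

$$
(s+\kappa+iu)^2+\epsilon\,[\epsilon+2\mu(s)]=0,\qquad \mu(s)=\mu_c+\sum_j\frac{\mu_j\gamma_j}{s+\gamma_j}, \tag{2}
$$

where $u=\mathbf v\cdot\mathbf q$ and $\epsilon=q^2/2m+D$. For $N=1$, this is the dispersion relation of [4,7].

We assume that all modes are damped at $v=0$. This costs little. In two dimensions, a mode that grows at rest also grows at any speed, with $\mathbf q\perp\mathbf v$. For $D\ge0$, the assumption holds whenever $\sum_jg_j\Gamma_j\le g\gamma$.

For real $\omega>0$, define

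$$
a(\omega)=\operatorname{Re}\mu(-i\omega),\qquad b(\omega)=\frac{\operatorname{Im}\mu(-i\omega)}{\kappa},\qquad
\epsilon(\omega)=\frac{a+\sqrt{a^2+\kappa^2(b^2-1)}}{b^2-1}. \tag{3}
$$

**Result 1 (critical velocity).** *Let*

$$
v_*=\inf_{\omega:\ b(\omega)>1,\ \epsilon(\omega)>D}\ \frac{|b(\omega)\,\epsilon(\omega)-\omega|}{\sqrt{2m\,[\epsilon(\omega)-D]}}, \tag{4}
$$

*with $v_*=\infty$ if no $\omega$ qualifies. The uniform flow is stable for $v<v_*$ and unstable for every $v>v_*$. For $v>v_*$, every smooth stationary flow past a localized obstacle that tends to this uniform flow at infinity is unstable as well.*

*The speed $v_*$ is finite if and only if $\max_\omega\operatorname{Im}\mu(-i\omega)>\gamma/2$. In particular, if $\mu_R\le\gamma$, the uniform flow is stable at all speeds, whatever the reservoir lifetimes.*

For a single reservoir, the formula becomes algebraic.

**Result 2 (one reservoir).** *For $N=1$, $v_*$ is finite if and only if $\mu_R>\gamma$. In that case, for $\epsilon\ge\epsilon_0=\gamma^2(\mu_R+2\mu_c)/(\mu_R^2-\gamma^2)$, put*

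$$
X=\mu_R\epsilon-\frac{\gamma^2}{2}-\sqrt{(\mu_R^2-\gamma^2)\,\epsilon\,(\epsilon-\epsilon_0)},\qquad
\Omega=\sqrt{\kappa^2+\epsilon^2+2\mu_c\epsilon+X}. \tag{5}
$$

*Then*

$$
v_*=\inf_{\epsilon\ge\epsilon_0,\ \epsilon>D}\ \frac{\Omega}{\sqrt{2m(\epsilon-D)}}\Big(1-\frac{\gamma\gamma_R}{X}\Big). \tag{6}
$$

*For the sonic state, let $v_0=\min_{\epsilon\ge\epsilon_0}\Omega/\sqrt{2m\epsilon}$, which does not depend on $\gamma_R$. Then*

$$
v_0-\frac{\mu_R\gamma_R}{\gamma\,m v_0}\le v_*\le v_0,\qquad
mv_0^2\ \ge\ \mu_c+\frac{\gamma}{2}\sqrt{1+\frac{4\mu_c}{\mu_R}} . \tag{7}
$$

*The last inequality is an equality up to $O(\gamma^2)$ as $\gamma\to0$ at fixed $\mu_c,\mu_R$. Hence $v_*\to c_s$ when $\gamma\to0$ and $\gamma_R/\gamma\to0$.*

We next drop uniformity. Let $V$ and the stationary state $\psi_0(\mathbf r)$ be smooth, and bounded together with their derivatives. Any such $\psi_0$ is stationary for a suitable pump $F$. For a complex perturbation $w$, put $\rho=\operatorname{Re}(\psi_0^*w)$ and

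$$
Q_h[w]=\int\Big\{\frac{|\nabla w|^2}{2m}+\big(V-\Delta+G|\psi_0|^2\big)|w|^2+2h\rho^2\Big\}\,d\mathbf r . \tag{8}
$$

The form $Q_G$ is the energy of the perturbation when the reservoir follows it, and $Q_g$ is its energy when the reservoir is frozen. For a uniform flow, $Q_h\ge0$ is Landau's criterion with interaction constant $h$. In the sonic state it reads $v\le v_c$ for $h=G$, and $v\le c_s$ for $h=g$.

**Result 3 (arbitrary flows).** *Let $g_-=g-(2/\gamma)\sum_jg_j\Gamma_j$.*

*(a) In infinite space or with periodic boundaries, if $Q_{g_-}[w]\ge c\,\|w\|_{L^2}^2$ for some $c>0$, then $\psi_0$ is stable.*

*(b) With periodic boundaries, fix $V,\Delta,\psi_0,g,G_j$ and the ratios $\gamma_j/\gamma_1$. Suppose that $Q_G$ is positive definite and that $Q_g$ takes a negative value. Then $\psi_0$ is unstable for all sufficiently small $\gamma$ and $\gamma_1$.*

Since $g_-\to g$ when $\gamma_j/\gamma\to0$, the two parts meet in the limit of low loss and slow reservoirs. Apart from the borderline case, a flow that passes the static criterion $Q_G>0$ is then stable exactly when it also passes the frozen criterion $Q_g>0$.

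Finally, we ask whether a localized disturbance grows in place (absolute instability) or moves away as it grows (convective instability). We take $N=1$, $D=0$, $v>0$, and perturbations that depend only on the coordinate $x$ along the flow. In the limit $\gamma_R\to0$, the polaritons follow the reservoir perturbation $\eta$, which evolves in the slow time $\tau=\gamma_Rt$ according to

$$
\partial_\tau\eta_q=-\frac{P(q,\mu_T)}{P(q,\mu_c)}\,\eta_q,\qquad P(q,\mu)=(\kappa+ivq)^2+\epsilon(\epsilon+2\mu). \tag{9}
$$

Write its response to a point source as $\eta=e^{-\tau}\delta(x)+K(x,\tau)$.

**Result 4 (absolute instability).** *Define $\zeta>1$ and $\mu_b$ by*

$$
mv^2=\gamma\,\frac{(\zeta-1)(\zeta+1)^2}{4\zeta^{3/2}},\qquad
\mu_b=\gamma\,\frac{(\zeta+1)(2\zeta^2-3\zeta-1)+i(\zeta-1)^{1/2}(3\zeta+1)^{3/2}}{8\zeta^{3/2}} . \tag{10}
$$

*Let $\mathcal U$ be the open disc in the complex plane with diameter $[\mu_c,\mu_T]$. If $\mu_b\in\mathcal U$, then $\limsup_{\tau\to\infty}\tau^{-1}\ln|K(0,\tau)|>0$. If $\mu_b$ lies outside the closed disc, then $K(x,\tau)$ decays exponentially at every fixed $x$.*

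As $\gamma\to0$ at fixed $v$, Eq. (10) gives

$$
\mu_b-mv^2\simeq\tfrac38\,(4\gamma^2mv^2)^{1/3}\,(-1+i\sqrt3).
$$

Thus $\mu_b\to mv^2$, and the range of absolute instability tends to $c_s<v<v_c$.

## II. THEORY AND INTERPRETATION

The mechanism can be read from the imaginary part of Eq. (2). A wave with laboratory frequency $\omega$ and fluid-frame frequency $\omega-u$ grows at the rate

$$
\operatorname{Re}s=-\frac{\gamma}{2}+\frac{\epsilon}{\omega-u}\,\operatorname{Im}\mu(s). \tag{11}
$$

The reservoir lags behind the density modulation and does work on the wave. For one reservoir, $\operatorname{Im}\mu(-i\omega)$ peaks at the value $\mu_R/2$ when $\omega=\gamma_R$. The prefactor is smaller than one and approaches one at large $\epsilon$. This explains the threshold $\mu_R=\gamma$. The gain is of the same type as in stimulated thermal Rayleigh scattering [11].

In a fluid at rest, sound oscillates too fast to benefit from this gain. A flow, however, can slow an upstream wave until its laboratory frequency is of order $\gamma_R$. For a slow reservoir this is Landau's kinematic condition, applied to waves that propagate with the frozen interaction $g$. The reservoir therefore selects $c_s$ even in a perfectly clean sample.

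As a check, consider the example of Fig. 3 in [7], where $\mu_c=\mu_R=\mu_T/2$, $\gamma=0.2\,\mu_T$ and $\gamma_R=0.08\,\gamma$. The lower bounds in Eq. (7), together with Eq. (6) evaluated at $\epsilon=3\mu_T/8$, give

$$
0.80\,v_c<v_*<0.87\,v_c .
$$

This agrees with the stability found there at $0.8\,v_c$ and the instability near $0.9\,v_c$.

The two main working points of [4] lie on opposite sides of the threshold $\mu_R=\gamma$. Both have $\gamma=0.4$ meV and $\gamma_R=1.6\ \mu$eV.

- **Working point A.** The reported energies are $\mu_T=0.85$ meV and $\mu_c=0.15$ meV, so $\mu_R=0.70$ meV exceeds $\gamma$. For a sonic flow with these energies, the choice $\epsilon=2/3$ meV gives $mv_0^2<0.654$ meV. Hence $v_*<0.88\,v_c$.
- **Working point B.** A sonic state at the reported detuning of $0.47$ meV, with $c_s/v_c=0.56$, has $\mu_R\simeq0.32$ meV. This is below $\gamma$, so the uniform flow is stable at all speeds.

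Those measurements were made at or near normal incidence, and are not affected by the instability.

For working point A, Result 4 shows that the instability is convective. Indeed, $\operatorname{Re}\mu_b<0.13$ meV for $\zeta\le2.3$ and $\operatorname{Im}\mu_b>0.36$ meV for $\zeta\ge2.3$, so $\mu_b$ never enters the disc. Halving the linewidth changes this. With $\gamma=0.2$ meV, the value $\zeta=5$ corresponds to $v\simeq0.87\,v_c$ and gives $\mu_b\simeq(0.456+0.286\,i)$ meV, which lies inside the disc. At equal blueshifts, a better cavity thus makes the superflow less robust.

Results 1 and 2 also hold in the two-polarization model of [4] when birefringence is neglected and $D\ge0$. One takes $g=(g_T+g_S)/2$, with $g_T$ and $g_S$ the triplet and singlet constants. The cross-polarized modes decouple and obey Eq. (2) with $\mu(s)$ replaced by the positive constant $(g_T-g_S)n/2$. They therefore decay at the rate $\kappa$ at any speed.

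## III. CONCLUSION

We have determined exactly when a uniform, resonantly driven polariton flow coupled to exciton reservoirs is stable. The static theory of [4,7] describes a stable flow only below $v_*$, and $v_*$ is set by the reduced speed of sound when losses are low and the reservoir is slow. In that limit, the same frozen-reservoir criterion governs inhomogeneous flows. The condition $\mu_R>\gamma$ involves only quantities that are already measured, so it can be tested directly.

Our results concern the mean-field model (1), with a parabolic band and immobile reservoirs. Result 4 is further restricted to the one-dimensional slow-reservoir equation (9). We have not determined the pattern into which the instability saturates.

## Methods

### Method: modes of a uniform flow

Write $\psi=\psi_0(1+\alpha+i\beta)$ and $n_j=(\Gamma_j/\gamma_j)\,n\,(1+2\eta_j)$, with real $\alpha,\beta,\eta_j$. The linearized equations for the Fourier components are

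$$
\begin{aligned}
(\partial_t+\kappa+iu)\,\alpha&=\epsilon\beta,\\
(\partial_t+\kappa+iu)\,\beta&=-(\epsilon+2\mu_c)\,\alpha-2\textstyle\sum_j\mu_j\eta_j,\\
\partial_t\eta_j&=\gamma_j(\alpha-\eta_j).
\end{aligned} \tag{12}
$$

Their eigenvalues with $\operatorname{Re}s\ge0$ are exactly the roots of Eq. (2) in that half-plane. We solve Eq. (2) for the parameters $(\epsilon,u)$ in terms of $s$, as in the classical D-partition method of control theory.

*Step 1: $\epsilon>0$.* Let $s=\sigma-i\omega$ with $\sigma\ge0$. Put $k=\kappa+\sigma$ and $\mu(s)=a+ikb$, so that

$$
a=\mu_c+\sum_j\frac{\mu_j\gamma_j(\gamma_j+\sigma)}{(\gamma_j+\sigma)^2+\omega^2}\ge\mu_c,\qquad
b=\frac1k\sum_j\frac{\mu_j\gamma_j\,\omega}{(\gamma_j+\sigma)^2+\omega^2}. \tag{13}
$$

By the symmetry $(\omega,u)\to(-\omega,-u)$, we may take $\omega\ge0$. The imaginary and real parts of Eq. (2) are equivalent to

$$
u=\omega-b\epsilon,\qquad (b^2-1)\,\epsilon^2-2a\epsilon-k^2=0 . \tag{14}
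$$

A positive solution $\epsilon$ exists if and only if $b>1$. It is then unique, is given by Eq. (3) with $\kappa$ replaced by $k$, and satisfies $\epsilon>2\mu_c/(b^2-1)$.

If $u=0$, this implies $\omega b=b^2\epsilon>2\mu_c$. On the other hand, Eq. (13) gives $\omega b<\sum_j\mu_j\gamma_j/\kappa$. These are incompatible when $\sum_jg_j\Gamma_j\le g\gamma$. Since modes with $\epsilon=0$ are always damped, this proves the sufficient condition for damping at rest.

*Step 2: $\epsilon<0$.* We show that no root lies on the imaginary axis, for any $u$. Let $e=-\epsilon\in(0,-D]$. At $u=0$, the left side of Eq. (2) is real for real $s\ge0$ and tends to $+\infty$. Damping at rest forces it to be positive at $s=0$, so

$$
\kappa^2+e^2>2e\mu_T\quad\text{for all }e\in(0,-D]. \tag{15}
$$

Since $|\mu(-i\omega)|\le\mu_T$, a root $s=-i\omega$ would require $|(\kappa-i\nu)^2+e^2|\le2e\mu_T$, where $\nu=\omega-u$. But

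$$
|(\kappa-i\nu)^2+e^2|^2=(\nu^2+\kappa^2-e^2)^2+4\kappa^2e^2 .
$$

For $e\le\kappa$, this is at least $(\kappa^2+e^2)^2$, which contradicts Eq. (15). For $e>\kappa$, Eq. (15) applied at the value $\kappa$ gives $\mu_T<\kappa$. The expression is then at least $4\kappa^2e^2>4\mu_T^2e^2$, which is again a contradiction.

*Step 3: all modes are damped for $v<v_*$.* Suppose that a mode $(\epsilon,u)$ has an eigenvalue with $\operatorname{Re}s\ge0$. Then $u\ne0$, so $q>0$ and $\epsilon>D$. Reduce $u$ continuously to zero at fixed $\epsilon$. All eigenvalues end in $\operatorname{Re}s<0$, so one of them lies on the imaginary axis at some $u'$ with $|u'|\le vq$. By Step 2, $\epsilon>0$. By Step 1, $\epsilon=\epsilon(\omega)$ and $|u'|=|b\epsilon-\omega|$ for an $\omega$ admissible in Eq. (4). Hence $v\ge v_*$.

*Step 4: a mode grows for every $v>v_*$.* Choose $\omega$ for which the ratio in Eq. (4) is below $v$. Increase $\sigma$ from zero at fixed $\omega$, and follow the solution of Eq. (14) and the ratio

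$$
f(\sigma)=\frac{|b\epsilon-\omega|}{\sqrt{2m(\epsilon-D)}}.
$$

By Eq. (13), $b$ decreases monotonically and reaches 1 at a finite $\sigma$, where $\epsilon\to\infty$. If $\epsilon>D$ all the way, then $f\to\infty$. Otherwise $\epsilon$ first reaches $D$ at some earlier $\sigma>0$. There $b\epsilon\ne\omega$, because the mode $q=0$ is damped, and again $f\to\infty$.

By continuity, $f(\sigma)=v$ for some $\sigma>0$. A wavevector of length $\sqrt{2m(\epsilon-D)}$, parallel or antiparallel to $\mathbf v$, then satisfies Eq. (14) and grows at the rate $\sigma$.

*Step 5: finiteness of $v_*$.* If $\max b\le1$, no $\omega$ is admissible. If $\max b>1$, then since $b\to0$ at large $\omega$, there are frequencies with $b$ just above 1. These have arbitrarily large $\epsilon(\omega)$ and are admissible. Finally, $\gamma_j\omega/(\gamma_j^2+\omega^2)\le1/2$ gives $\max b\le\mu_R/\gamma$, with equality for $N=1$.

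### Method: closed form for one reservoir

For $N=1$ and $\sigma=0$, Eq. (13) says that

$$
(\kappa b)^2=(a-\mu_c)(\mu_T-a),\qquad \omega=\frac{\gamma_R\,\kappa b}{a-\mu_c}.
$$

Put $X=2\epsilon(a-\mu_c)$ and $\Omega=b\epsilon$. Together with Eq. (14), these relations are equivalent to

$$
\Omega^2=\kappa^2+\epsilon^2+2\mu_c\epsilon+X,\qquad X(2\mu_R\epsilon-X)=\gamma^2\Omega^2,\qquad \omega=\frac{\gamma\gamma_R\Omega}{X}. \tag{16}
$$

The first two equations give a quadratic for $X$. For $\epsilon>0$, its roots $X_\pm$ are real exactly when $\mu_R>\gamma$ and $\epsilon\ge\epsilon_0$, and both are then positive. The smaller root is Eq. (5). The numerator in Eq. (4) is $\Omega\,|1-\gamma\gamma_R/X|$.

The root $X_-$ tends to infinity with $\epsilon$. It never equals $\gamma\gamma_R$ for $\epsilon\ge\max(\epsilon_0,D)$, since that would give an undamped mode at rest. Thus $X_+\ge X_->\gamma\gamma_R$. The numerator increases with $X$ in this range, so the infimum is taken on $X_-$. This proves Eq. (6).

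For $D=0$, Eq. (6) gives $v_*\le v_0$ at once. Equation (16) also gives

$$
X\ge\frac{\gamma^2\Omega^2}{2\mu_R\epsilon}\ge\frac{\gamma^2mv_0^2}{\mu_R}\ge\frac{\gamma^2\mu_c}{\mu_R}.
$$

The middle bound, inserted in Eq. (6), yields the lower bound on $v_*$. The last bound yields

$$
\frac{\Omega^2}{\epsilon}=2\mu_c+\epsilon+\frac{\kappa^2+X}{\epsilon}\ge2\mu_c+\gamma\sqrt{1+4\mu_c/\mu_R}.
$$

To see that this is sharp, take $\epsilon=\kappa\sqrt{1+4\mu_c/\mu_R}$, which exceeds $\epsilon_0=O(\gamma^2)$ for small $\gamma$. Then $X_+=2\mu_R\epsilon+O(\gamma^2)$, and

$$
X_-=\frac{\gamma^2(\kappa^2+\epsilon^2+2\mu_c\epsilon)}{X_+}=\frac{\gamma^2\mu_c}{\mu_R}+O(\gamma^3).
$$

The inequality is therefore saturated up to $O(\gamma^2)$.

### Method: inhomogeneous flows

Put $\psi=\psi_0+w$ and $\delta n_j=2(\Gamma_j/\gamma_j)\,y_j$. Regard $w$ as a real two-component field, with inner product $\langle w,w'\rangle=\operatorname{Re}\int w^*w'$. Let $H_h$ be the self-adjoint operator with $Q_h[w]=\langle w,H_hw\rangle$. Let $J$ be multiplication by $-i$, which is antisymmetric. The linearized equations are

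$$
\partial_tw=-\kappa w+JZ,\qquad Z=H_gw+2\psi_0\sum_jG_jy_j,\qquad \partial_ty_j=\gamma_j(\rho-y_j). \tag{17}
$$

*Part (a).* Let $\theta_j=1+\kappa/\gamma_j$, and define

$$
W=Q_g[w]+\sum_jG_j\int\big(4\rho y_j+2\theta_jy_j^2\big). \tag{18}
$$

The gradient of $W$ with respect to $w$ is $2Z$, and $\langle Z,JZ\rangle=0$. The evolution of $w$ thus contributes

$$
-2\kappa Q_g-4\kappa\sum_jG_j\int\rho y_j
$$

to $dW/dt$. The evolution of $y_j$ contributes

$$
4G_j\int\big[\gamma_j\rho^2+\kappa\rho y_j-(\kappa+\gamma_j)y_j^2\big].
$$

The cross terms cancel, and we obtain the identity

$$
\frac{dW}{dt}=-\gamma\,Q_{g_-}[w]-4\sum_jG_j(\kappa+\gamma_j)\int y_j^2 . \tag{19}
$$

Completing the square in Eq. (18) and using $1/\theta_j<\gamma_j/\kappa$ gives

$$
W\ge Q_{g_-}[w]+2\sum_jG_j\theta_j\int(y_j+\rho/\theta_j)^2 .
$$

The coefficients in Eq. (8) are bounded, so the hypothesis implies $Q_{g_-}\ge c'\|w\|_{H^1}^2$ for some $c'>0$. Both $W$ and $-dW/dt$ are then equivalent to $\|w\|_{H^1}^2+\sum_j\|y_j\|_{L^2}^2$. Solutions of Eq. (17) therefore decay exponentially in this norm.

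*Part (b).* Complexify Eq. (17) and look for a mode with $s=\gamma_1z$. Eliminating the $y_j$ gives $T(z)w=0$, where

$$
T(z)=H_{h(z)}+(\kappa+\gamma_1z)J,\qquad h(z)=g+\sum_j\frac{G_j}{1+z\gamma_1/\gamma_j}.
$$

The family $T_0(z)=H_{h(z)}$ is independent of $\kappa$ and $\gamma_1$, and has compact resolvent. As $z$ runs from 0 to $+\infty$, $h$ decreases from $G$ to $g$, and the lowest eigenvalue of $T_0$ changes sign. Hence $T_0(z_0)$ is singular for some $z_0>0$.

Since $T_0(0)$ is invertible, the analytic Fredholm theorem shows that $z_0$ is an isolated singular point. Choose a small closed disc around $z_0$, contained in $\operatorname{Re}z>0$, with $\|T_0^{-1}\|\le M$ on its boundary. For small $\kappa$ and $\gamma_1$, we have $\|T-T_0\|<1/(2M)$ on the disc. Then $\|T^{-1}\|\le2M$ on the boundary.

If $T$ were invertible throughout the disc, the maximum principle would give $\|T(z_0)^{-1}\|\le2M$. A Neumann series would then invert $T_0(z_0)$, which is a contradiction. So $T(z)$ has a kernel at some point of the disc, and the corresponding mode grows.

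### Method: from linear to nonlinear stability

*Uniform decay for $v<v_*$.* For a uniform flow, the Fourier density of $Q_{g_-}$ is at least

$$
n\,(\epsilon-v|q|-2|g_-|n)\,(|\alpha|^2+|\beta|^2).
$$

Equation (19) therefore gives exponential decay on the invariant subspace $|q|\ge q_1$, for $q_1$ large enough. For $|q|\le q_1$, Eq. (12) defines a compact family of matrices with all eigenvalues in $\operatorname{Re}s<0$. Their exponentials decay uniformly. Linear solutions thus decay exponentially in $H^1\times L^2$, as they do in Result 3(a).

*Stability.* Take initial data in $H^3$. The time derivative of the solution also solves Eq. (17), so $\partial_tw$ decays in $H^1$. The equation for $y_j$ shows that $y_j$ decays in $H^1$. The equation for $w$ then shows that $\nabla^2w$ decays in $H^1$. Hence $w$, and in turn $y_j$, decay exponentially in $H^3$.

The nonlinear terms of Eq. (1) are quadratic and cubic, and $H^3$ is an algebra. Duhamel's formula and Gronwall's inequality give exponential decay of small nonlinear perturbations.

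*Instability.* We use the following theorem [12]. Let $L$ generate a strongly continuous semigroup on a Banach space, and let its spectrum meet $\operatorname{Re}s>0$. Let $\mathcal N$ be continuous with $\|\mathcal N(f)\|\le C\|f\|^2$ near zero. Then the zero solution of $\dot f=Lf+\mathcal N(f)$ is unstable.

In Result 3(b), the spectrum contains a growing eigenvalue. For $v>v_*$, wide wave packets built from the mode of Step 4 are approximate eigenvectors, so its eigenvalue belongs to the spectrum. Now suppose that $V$ and $\psi_0-\sqrt n\,e^{im\mathbf v\cdot\mathbf r}$ tend to zero at infinity, together with their derivatives. The same packets, placed far from the obstacle, remain approximate eigenvectors. This completes the proofs of Results 1 to 3.

### Method: absolute instability

Equation (9) follows from Eq. (12) by dropping the time derivatives of $\alpha$ and $\beta$. We follow the pinch-point approach of Briggs [13], and verify the pinch condition for all parameters. Set $m=1$.

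For large $\operatorname{Re}z$, the Laplace transform of $K$ in $\tau$ is

$$
\hat K(x,z)=-\frac{2\mu_R}{(1+z)^2}\int\frac{dq}{2\pi}\,\frac{\epsilon\,e^{iqx}}{P(q,\mu)},\qquad \mu=\mu_c+\frac{\mu_R}{1+z}. \tag{20}
$$

The map $z\mapsto\mu$ sends $\operatorname{Re}z>0$ conformally onto $\mathcal U$.

*The physical branch.* With $q=ip$, we have

$$
4P=p^4+4(v^2-\mu)p^2-8\kappa vp+4\kappa^2 .
$$

For real $\mu>0$, $P$ has no zero at real $q$. At large $\mu$, its roots are $p\simeq\pm2\sqrt\mu$ and $p\simeq\pm\kappa/\sqrt\mu$. So for every $\mu>0$, two roots lie on each side of the imaginary axis.

Let $S(\mu)>0$ be the sum of the two roots with $\operatorname{Re}p>0$. A simple root satisfies $dp/d\mu=p^2/\partial_pP$. The residue theorem then shows that the integral in Eq. (20) at $x=0$ equals $S'(\mu)/2$, and hence

$$
\hat K(0,z)=\frac{dS}{dz}. \tag{21}
$$

Factor $4P=(p^2-Sp+A_1)(p^2+Sp+A_2)$, where $A_1,A_2>0$. Matching coefficients gives

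$$
A_1+A_2=S^2+4(v^2-\mu),\qquad A_2-A_1=8\kappa v/S,\qquad A_1A_2=4\kappa^2 .
$$

In terms of $Y=S^2$, this yields

$$
\mu=v^2+\frac Y4-\kappa\sqrt{1+\frac{4v^2}{Y}} . \tag{22}
$$

The right side has positive derivative and maps $(0,\infty)$ onto $\mathbb R$. Thus $Y(\mu)$ extends analytically along the whole real axis, is positive there, and tends to zero as $\mu\to-\infty$. It is one root of a monic cubic whose three roots are $(p_1+p_2)^2$, $(p_1+p_3)^2$ and $(p_1+p_4)^2$, where the $p_i$ are the roots of $P$.

*Branch points.* The equation $P=0$ reads $\mu=(v-\kappa/p)^2+p^2/4$. Multiple roots occur at the critical points of this function, where

$$
p^4+4\kappa vp-4\kappa^2=0,\qquad \mu=\frac{p^2}{4}+\frac{p^6}{16\kappa^2}.
$$

The first expression in Eq. (10) increases from 0 to $\infty$ with $\zeta$, so $\zeta$ is well defined. Put $\ell^2=\kappa(\zeta-1)/(2\sqrt\zeta)$ with $\ell>0$. The quartic above factors as

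$$
(p^2-2\ell p+2\kappa\sqrt\zeta)\,(p^2+2\ell p-2\kappa/\sqrt\zeta).
$$

The second factor has two distinct real roots, which give real $\mu$. The first has two complex roots, with

$$
p^2=\frac{\kappa}{\sqrt\zeta}\Big[-(\zeta+1)\pm i\sqrt{(\zeta-1)(3\zeta+1)}\Big].
$$

Substitution gives $\mu=\mu_b$ and $\mu=\mu_b^*$.

So $\mu_b$ is the only branch point in the upper half-plane. The corresponding critical point is simple, so a loop around $\mu_b$ exchanges exactly two of the $p_i$, and hence exactly two roots of the cubic. Over the upper half-plane, the roots of the cubic therefore form one single-valued branch and one two-sheeted branch ramified at $\mu_b$.

Suppose that $Y(\mu)$ were the single-valued branch. By Schwarz reflection it would be entire, and being algebraic it would be a polynomial. But no positive polynomial tends to zero at $-\infty$. Thus $Y$ lies on the two-sheeted branch, and is singular at $\mu_b$ along any path in the upper half-plane.

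*The two cases.* Let $\mu_b\in\mathcal U$. If $K(0,\tau)$ did not grow exponentially, $\hat K(0,z)$ would be holomorphic in $\operatorname{Re}z>0$. By Eq. (21), $S$ and $Y$ would be holomorphic in $\mathcal U$, which we have just excluded.

Now let $\mu_b$ lie outside the closed disc. Choose a slightly larger concentric disc, contained in $\operatorname{Re}\mu>0$, that also excludes $\mu_b$. Near its real diameter, the two pairs of roots are separated by the imaginary axis. In its upper and lower halves, all four roots are simple. The residue sum that evaluates the integral in Eq. (20) is therefore holomorphic in this whole disc.

It follows that, for some $\delta>0$, $\hat K(x,z)$ is holomorphic and $O(|1+z|^{-2})$ in $\operatorname{Re}z\ge-\delta$. Shifting the inversion contour gives $|K(x,\tau)|\le C(x)\,e^{-\delta\tau}$. This proves Result 4.
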